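\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\AA}{\mathbf{A}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\st}{\: :\:}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tp}{tp}

\title[A short proof of ample generics]{A short proof of ample generics for Boolean powers of simple Mal'cev algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mayr and Ru\v{s}kuc proved that the automorphism group of a filtered Boolean power of a finite simple Mal'cev algebra over the Cantor space has ample generics. We give a short direct proof. It uses no Fra\"iss\'e limits, no decomposition of the automorphism group and no classification of abelian algebras. Kwiatkowska's theorem on the homeomorphism group of the Cantor space is not assumed and comes out as a special case. The main observation is that the Boolean power is isomorphic to each of its finite direct powers, and that this suffices to amalgamate tuples of automorphisms for any finite algebra. The abelian case then needs only a perfect matching, and the non-abelian case one construction on finite graphs.
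\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the following theorem of Mayr and Ru\v{s}kuc \cite[Theorem 1.1]{MR:AG}.

\begin{thm}\label{thm:main}
Suppose that $\AA$ is a finite simple Mal'cev algebra, that $n\geq0$, that $\{e_1\},\dots,\{e_n\}$ are subalgebras of $\AA$, and that $x_1,\dots,x_n$ are distinct points of the Cantor space $2^\omega$. Let $\DD$ be the filtered Boolean power with universe
\[ D:=\{f\colon 2^\omega\to A \text{ continuous}\st f(x_1)=e_1,\dots,f(x_n)=e_n\} \]
and pointwise operations. Then $G:=\Aut\DD$ has ample generics.
\end{thm}

The only earlier proof known to us is that of \cite{MR:AG}, which consists of two independent arguments. For abelian $\AA$ it starts from Szendrei's classification of such algebras and verifies weak amalgamation by matrix computations for each of two normal forms. For non-abelian $\AA$ it builds on Kwiatkowska's projective Fra\"iss\'e construction of generics in $\Homeo 2^\omega$ \cite{Kw:GHC}. It extends that construction to stabilisers of finitely many points, and then lifts the generics through the semidirect decomposition of $G$ from \cite{MR:FBP} by solving a labelling problem on spirals.

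We need none of these steps. Besides textbook facts, we use only a general criterion for comeagre orbits (Theorem~\ref{thm:crit}). Taking $n=0$ and the two-element Boolean algebra for $\AA$, our argument includes a full proof of Kwiatkowska's theorem.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
A $k$-tuple of elements of $D$ is a map $2^\omega\to A^k$. Its \emph{type} is the set of all values taken by its images under $G$. In Section~\ref{sec:types} we show that a tuple whose set of values is the type of $\ff$ can be moved to $\ff$ by an isomorphism (Lemma~\ref{la:key}). This is the new ingredient. It lets us approximate arbitrary automorphisms by automorphisms induced by homeomorphisms of an auxiliary space, without knowing what $G$ is.

In Section~\ref{sec:amalg} we view $\alpha\in G^m$ as an action of a free group and attach a subshift $\Sigma(\alpha,\bb)$ to each tuple $\bb$. Actions with the same subshift are amalgamated over $\bb$ by a fibre product. So it is enough to make $\Sigma(\alpha,\bb)$ locally constant in $\alpha$ on a dense open set. Up to this point $\AA$ can be any finite algebra.

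For abelian $\AA$, types are cosets, and Hall's marriage theorem makes the orbit of $\bb$ finite (Section~\ref{sec:ab}). For non-abelian $\AA$, we cover a finite graph by another one that determines the subshift (Section~\ref{sec:nonab}).

\subsection{Notation}
We write $[n]:=\{1,\dots,n\}$, so $[0]=\emptyset$, and $\im f$ for the image of a map $f$. Tuples are finite and may be empty, and maps are applied to them entry by entry. The stabiliser in $G$ of a tuple $\bb$ is $G_\bb$. Finite sets are discrete.

By Brouwer's theorem \cite[Theorem 7.4]{Ke:CDST}, every non-empty compact metrisable zero-dimensional space without isolated points is a \emph{Cantor space}, i.e.\ homeomorphic to $2^\omega$. Any bijection between finite subsets of two Cantor spaces extends to a homeomorphism.

\subsection{Ample generics}
A Polish group $G$ has \emph{ample generics} if, for every $m\geq1$, simultaneous conjugation has a comeagre orbit on $G^m$. The notion comes from Hodges, Hodkinson, Lascar and Shelah \cite{HHLS:SIP} and Kechris and Rosendal \cite{KR:TAG}; it implies the small index property and automatic continuity. As $D$ is countable, $\Aut\DD$ is Polish under pointwise convergence, and the subgroups $G_\bb$ form a basis at the identity.

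We use Rosendal's topological form of the weak amalgamation criterion of \cite{KR:TAG}. Given an action of $G$ on a space and $V\subseteq G$, call an open set $O$ \emph{$V$-transitive} if $(V\cdot U)\cap U'\neq\emptyset$ for all non-empty open $U,U'\subseteq O$.

\begin{thm}[{see \cite[Proposition 3.2]{BMT:MUM}}]\label{thm:crit}
Let a Polish group $G$ act continuously on a non-empty Polish space $E$. Suppose that $E$ is $G$-transitive and that, for every identity neighbourhood $V$ in $G$, every non-empty open subset of $E$ contains a non-empty $V$-transitive open set. Then there is a comeagre orbit.
\end{thm}

The use of subshifts in this setting is not ours. Following work of Hochman \cite{Ho:RP}, Doucha \cite{Do:STRP} showed that a countable group has a generic action on $2^\omega$ exactly when its projectively isolated subshifts are dense, and reproved Kwiatkowska's theorem in this way. Proposition~\ref{pr:red} is an analogue for $\Aut\DD$ of one direction of his criterion. Lemma~\ref{la:rigid} is a variant of his construction and of the one by Doucha, Melleray and Tsankov \cite[Section 5]{DMT:DCC}; its graphs are also close to those in \cite[Theorem 4.1]{Kw:GHC}. Obtaining generics from finite invariant sets, as we do in the abelian case, is the method of \cite{HHLS:SIP} and is also used in \cite{MR:AG}. We prove what we need of all this.

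\subsection{Mal'cev algebras}
An algebra is \emph{Mal'cev} if some term $t$ satisfies $t(x,x,y)=y=t(y,x,x)$ in it, and \emph{simple} if it has exactly two congruences. A Mal'cev algebra is \emph{abelian} if its operations are affine over some module structure on its universe. Equivalently, the commutator $[1,1]$ of the total congruence with itself is trivial. Commutators of congruences of a Mal'cev algebra lie below meets, distribute over joins and are compatible with quotients; see \cite[Chapters 4, 5]{FM:CTC}. We need two well-known consequences.

\begin{lemma}\label{la:alg}
Let $\AA$ be a finite simple Mal'cev algebra.
\begin{enumerate}
\item\label{it:ab} If $\AA$ is abelian, then $(a,b,c)\mapsto a-b+c$ is a homomorphism $\AA^3\to\AA$ for some abelian group structure on $A$.
\item\label{it:nonab} If $\AA$ is non-abelian, then every surjective homomorphism $\AA^r\to\AA$ with $r$ finite is a projection followed by an automorphism.
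\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{it:ab} Affine maps commute with $a-b+c$.

\eqref{it:nonab} The kernel $\theta$ is a maximal congruence and $[1,1]\not\leq\theta$. If $\gamma,\delta\not\leq\theta$, then $[1,1]=[\theta\vee\gamma,\theta\vee\delta]\leq\theta\vee(\gamma\wedge\delta)$, so $\gamma\wedge\delta\not\leq\theta$. The projection kernels have trivial meet, so one of them lies below $\theta$. The induced endomorphism of $\AA$ is surjective, hence bijective.
\end{proof}

Nothing else about $\AA$ will be used. Thus Theorem~\ref{thm:main} holds for every finite algebra with $|A|\geq2$ that satisfies one of these two conclusions, for instance for finite modules that are not simple.

\section{Types in filtered Boolean powers}\label{sec:types}

In this section and the next, $\AA$ is any finite algebra with subalgebras $\{e_1\},\dots,\{e_n\}$.

A \emph{marked space} is a Cantor space $Y$ with distinct \emph{marked points} $y_1,\dots,y_n$. Let $\DD(Y)$ be the algebra of continuous maps $f\colon Y\to A$ with $f(y_i)=e_i$ for all $i\in[n]$. Thus $\DD=\DD(2^\omega)$. We regard a $k$-tuple $\ff$ in $\DD(Y)$ as a map $Y\to A^k$. For tuples $\ff$ in $\DD(Y)$ and $\hh$ in $\DD(Y')$, write $\ff\sim\hh$ if some isomorphism $\DD(Y)\to\DD(Y')$ sends $\ff$ to $\hh$. The \emph{type} of $\ff$ is
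\[ \tp\ff:=\bigcup_{\hh\sim\ff}\im\hh\ \subseteq A^k. \]
The non-empty fibres of a tuple are Cantor spaces, so each of its values is taken at an unmarked point. Fix an unmarked point $x_0\in2^\omega$.

\begin{lemma}\label{la:basic}\mbox{}
\begin{enumerate}
\item\label{it:im} If $\im\ff=\im\hh$, then $\ff\sim\hh$.
\item\label{it:x0} If $\ff$ is a tuple in $\DD$, then $\tp\ff=\{(g\ff)(x_0)\st g\in G\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{it:im} For $a\in\im\ff$, each of the Cantor spaces $\hh^{-1}(a)$ and $\ff^{-1}(a)$ contains the $i$-th marked point exactly when $a=(e_i,\dots,e_i)$. Matching them fibre by fibre gives a homeomorphism $\psi$ that respects the marked points and satisfies $\ff\circ\psi=\hh$. The isomorphism is $f\mapsto f\circ\psi$.

\eqref{it:x0} The inclusion $\supseteq$ is clear. Conversely, let $\phi\colon\DD\to\DD(Y)$ be an isomorphism and let $y\in Y$ be unmarked. Choose a homeomorphism $\psi\colon2^\omega\to Y$ that respects the marked points and sends $x_0$ to $y$. Then $g\colon f\mapsto(\phi f)\circ\psi$ is in $G$, and $(g\ff)(x_0)=(\phi\ff)(y)$.
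\end{proof}

For $r\geq1$, take $r$ disjoint copies of $2^\omega$ and, for each $i\in[n]$, identify the $r$ copies of $x_i$. The result is a marked space $W_r$, and restriction to the copies identifies $\DD(W_r)$ with the direct power $\DD^r$. For $k$-tuples $\ff_1,\dots,\ff_r$ in $\DD$, let $\ff_1\vee\dots\vee\ff_r$ be the $k$-tuple in $\DD(W_r)$ that equals $\ff_j$ on the $j$-th copy. Its image is $\bigcup_j\im\ff_j$.

\begin{lemma}\label{la:key}
Let $\ff$ be a tuple in $\DD$.
\begin{enumerate}
\item\label{it:wedge} $\ff\sim g_1\ff\vee\dots\vee g_r\ff$ for all $g_1,\dots,g_r\in G$.
\item\label{it:full} If $\hh$ is a tuple in some $\DD(Y)$ with $\im\hh=\tp\ff$, then $\hh\sim\ff$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{it:wedge} By Lemma~\ref{la:basic}\eqref{it:im} we have $\ff\sim\ff\vee\dots\vee\ff$. Now apply the automorphism $g_1\times\dots\times g_r$ of $\DD^r$.

\eqref{it:full} Since $\tp\ff$ is finite, Lemma~\ref{la:basic}\eqref{it:x0} gives $g_1,\dots,g_r\in G$ such that $g_1\ff\vee\dots\vee g_r\ff$ has image $\tp\ff$. This tuple is equivalent to $\hh$ by Lemma~\ref{la:basic}\eqref{it:im} and to $\ff$ by \eqref{it:wedge}.
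\end{proof}

\section{Labellings and amalgamation}\label{sec:amalg}

Fix $m\geq1$. Let $F$ be the free group of rank $m$, and let $S$ consist of its free generators and their inverses. We identify $G^m$ with the set of homomorphisms $\alpha\colon F\to G$, $w\mapsto\alpha_w$. As $\ff$ ranges over the tuples in $\DD$, the open sets
\[ N(\alpha,\ff):=\{\beta\in G^m\st\beta_s\ff=\alpha_s\ff\text{ for all }s\in S\} \]
form a neighbourhood basis at $\alpha$.

\subsection{Actions from labelled spaces}
An \emph{$F$-space} is a non-empty compact metrisable zero-dimensional space $Z$ on which $F$ acts on the right by homeomorphisms. Then $F$ acts on maps with domain $Z$ by $(wh)(z):=h(zw)$. Define the marked space
\[ Z^+:=(Z\sqcup[n])\times2^\omega\quad\text{with marked points }(i,x_i),\ i\in[n]. \]
We let $F$ act trivially on $[n]$ and on $2^\omega$. Then it acts on $Z^+$ fixing the marked points, and hence on $\DD(Z^+)$ by automorphisms. Any isomorphism $\phi\colon\DD(Z^+)\to\DD$ transports this action to an element
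\[ \phi_*\in G^m,\quad w\mapsto\phi w\phi^{-1}. \]
For continuous $h\colon Z\to A$, define $h^+$ in $\DD(Z^+)$ by $h^+(z,x):=h(z)$ for $z\in Z$ and $h^+(i,x):=e_i$ for $i\in[n]$. Note that $w(h^+)=(wh)^+$.

A \emph{graph} $\Gamma$ is a finite non-empty set $P$ of vertices with sets $\Gamma_s\subseteq P^2$ of \emph{$s$-edges} for $s\in S$, such that $\Gamma_{s^{-1}}$ is the converse of $\Gamma_s$ and at least one $s$-edge leaves each vertex for each $s$. A \emph{labelling} of an $F$-space $Z$ by $\Gamma$ is a continuous surjection $\lambda\colon Z\to P$ with
\[ (\lambda(z),\lambda(zs))\in\Gamma_s\quad\text{for all }z\in Z,\ s\in S. \]
For $\alpha\in G^m$ and a tuple $\ff$ in $\DD$, let $\Gamma(\alpha,\ff)$ have vertex set $\tp\ff$ and set of $s$-edges $\tp(\ff,\alpha_s\ff)$. This is a graph by Lemma~\ref{la:basic}\eqref{it:x0}. A labelling by $\Gamma(\alpha,\ff)$ is in particular a tuple of continuous maps $Z\to A$.

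\begin{lemma}\label{la:real}
Let $U\subseteq G^m$ be open and $\alpha\in U$. Every tuple $\bb$ in $\DD$ extends to a tuple $\ff$ with the following property: for every labelling $\hh$ of an $F$-space $Z$ by $\Gamma(\alpha,\ff)$ there is an isomorphism $\phi\colon\DD(Z^+)\to\DD$ with $\phi(\hh^+)=\ff$ and $\phi_*\in U$.
\end{lemma}

\begin{proof}
Choose $\bc$ with $N(\alpha,\bc)\subseteq U$, and let $\ff$ be the concatenation of $\bb$, $\bc$ and all $\alpha_s\bc$ for $s\in S$. The image of $\hh$ is $\tp\ff$, which already contains the tuples $(e_i,\dots,e_i)=\ff(x_i)$. So $\im\hh^+=\tp\ff$, and Lemma~\ref{la:key}\eqref{it:full} gives an isomorphism $\phi$ with $\phi(\hh^+)=\ff$.

Let $f_j$ be an entry of $\bc$ and let $s\in S$. Then $\alpha_sf_j=f_l$ for some $l$, so every $s$-edge $(a,a')$ of $\Gamma(\alpha,\ff)$ satisfies $a'_j=a_l$. As $\hh$ is a labelling, $sh_j=h_l$. Therefore $\phi s\phi^{-1}(f_j)=\phi(h_l^+)=\alpha_sf_j$, and $\phi_*\in N(\alpha,\bc)$.
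\end{proof}

\subsection{Amalgamation}
Let $\Omega$ be the set of all maps $\chi\colon D\to A$ such that $\chi(\ff)\in\tp\ff$ for every tuple $\ff$ in $\DD$. It is a closed subset of a countable product of copies of $A$. It contains the evaluation at $x_0$ and is invariant under $\chi\mapsto\chi g$ for $g\in G$. Each $\alpha\in G^m$ makes $\Omega$ an $F$-space $\Omega_\alpha$ via $\chi w:=\chi\alpha_w$, and by Lemma~\ref{la:basic}\eqref{it:x0}
\begin{equation}\label{eq:lab}
\chi\mapsto\chi(\ff)\ \text{ is a labelling of }\Omega_\alpha\text{ by }\Gamma(\alpha,\ff).
\end{equation}
For a tuple $\bb$ in $\DD$ define the subshift
\[ \Sigma(\alpha,\bb):=\bigl\{(\chi(\alpha_w\bb))_{w\in F}\st\chi\in\Omega\bigr\}. \]

\begin{lemma}\label{la:amalg}
Let $U,U'\subseteq G^m$ be open. If $\Sigma(\alpha,\bb)=\Sigma(\alpha',\bb)$ for some $\alpha\in U$ and $\alpha'\in U'$, then $gUg^{-1}\cap U'\neq\emptyset$ for some $g\in G_\bb$.
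\end{lemma}

\begin{proof}
Let $\ff$ and $\ff'$ be the extensions of $\bb$ that Lemma~\ref{la:real} provides for $\alpha\in U$ and for $\alpha'\in U'$. The fibre product
\[ Z:=\{(\chi,\chi')\in\Omega_\alpha\times\Omega_{\alpha'}\st\chi(\alpha_w\bb)=\chi'(\alpha'_w\bb)\text{ for all }w\in F\} \]
is closed and $F$-invariant, and by assumption it projects onto both factors. By \eqref{eq:lab}, the maps $\hh(\chi,\chi'):=\chi(\ff)$ and $\hh'(\chi,\chi'):=\chi'(\ff')$ are labellings of $Z$ by $\Gamma(\alpha,\ff)$ and by $\Gamma(\alpha',\ff')$. Lemma~\ref{la:real} gives corresponding isomorphisms $\phi,\phi'\colon\DD(Z^+)\to\DD$. Then $g:=\phi'\phi^{-1}$ conjugates $\phi_*\in U$ to $\phi'_*\in U'$. Since $\chi(\bb)=\chi'(\bb)$ on $Z$, we have $\phi^{-1}(\bb)=(\phi')^{-1}(\bb)$, so $g\in G_\bb$.
\end{proof}

\begin{prop}\label{pr:red}
Suppose that for every $m\geq1$, every non-empty open $U\subseteq G^m$ and every tuple $\bb$ in $\DD$, the map $\Sigma(\,\cdot\,,\bb)$ is constant on a neighbourhood of some $\beta\in U$. Then $G$ has ample generics.
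\end{prop}

\begin{proof}
By Lemma~\ref{la:amalg}, an open set on which $\Sigma(\,\cdot\,,\bb)$ is constant is $G_\bb$-transitive. For the empty tuple this shows that $G^m$ is $G$-transitive. So both conditions of Theorem~\ref{thm:crit} hold.
\end{proof}

\section{The abelian case}\label{sec:ab}

Let $\AA$ be abelian, with the group structure from Lemma~\ref{la:alg}\eqref{it:ab}.

\begin{lemma}\label{la:coset}
The type of a $k$-tuple $\ff$ in $\DD$ is a coset of a subgroup of $(A,+)^k$.
\end{lemma}

\begin{proof}
The map $(u_1,u_2,u_3)\mapsto(u_1-u_2+u_3,u_2,u_3)$ is an automorphism of $\DD^3$. So for $g_1,g_2,g_3\in G$, Lemma~\ref{la:key}\eqref{it:wedge} gives
\[ \ff\sim g_1\ff\vee g_2\ff\vee g_3\ff\sim(g_1\ff-g_2\ff+g_3\ff)\vee g_2\ff\vee g_3\ff. \]
Evaluating at the first copy of $x_0$ and using Lemma~\ref{la:basic}\eqref{it:x0}, we see that $\tp\ff$ is closed under $a-b+c$.
\end{proof}

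\begin{proof}[Proof of Theorem~\ref{thm:main} in the abelian case]
Let $U$ and $\bb$ be as in Proposition~\ref{pr:red}. Pick $\alpha\in U$, take $\ff$ from Lemma~\ref{la:real}, and put $\Gamma:=\Gamma(\alpha,\ff)$ and $P:=\tp\ff$. By Lemma~\ref{la:coset} each $\Gamma_s$ is a coset, so all fibres of its two projections onto $P$ have size $|\Gamma_s|/|P|$. Thus $\Gamma_s$ is the edge set of a regular bipartite graph on two copies of $P$, and by Hall's marriage theorem it contains a permutation of $P$.

Choosing such a permutation for each free generator makes $P$ an $F$-space, and the identity map is a labelling of it by $\Gamma$. Let $\phi\colon\DD(P^+)\to\DD$ be the isomorphism from Lemma~\ref{la:real}, and let $\beta:=\phi_*\in U$. Let $\uu$ list the elements $\phi(h^+)$ for all $h\colon P\to A$. These include the entries of $\bb$ and are permuted by $\beta$. Hence every $\gamma\in N(\beta,\uu)$ satisfies $\gamma_w\bb=\beta_w\bb$ for all $w\in F$, and so $\Sigma(\gamma,\bb)=\Sigma(\beta,\bb)$. Proposition~\ref{pr:red} applies.
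\end{proof}

\section{The non-abelian case}\label{sec:nonab}

Let $\AA$ be non-abelian. The next lemma takes the place of the description of $G$ in \cite{MR:FBP}.

\begin{lemma}\label{la:orbit}
If $\ff$ is a tuple in $\DD(Y)$, then
\[ \tp\ff=\{\tau(a)\st\tau\in\Aut\AA,\ a\in\im\ff\}. \]
\end{lemma}

\begin{proof}
($\supseteq$) Let $a=\ff(y)$ with $y$ unmarked, and let $C$ be a clopen neighbourhood of $y$ without marked points. Applying $\tau$ to the values of each function on $C$ is an automorphism of $\DD(Y)$. So $\tau(a)\in\tp\ff$.

($\subseteq$) Let $\phi\colon\DD(Y)\to\DD(Y')$ be an isomorphism and let $y'\in Y'$ be unmarked. Then $\chi(f):=(\phi f)(y')$ defines a homomorphism from $\DD(Y)$ onto $\AA$. Take a finite clopen partition of $Y$ that separates the marked points, so fine that $\ff$ and some $\chi$-preimage of each element of $A$ are constant on its blocks. The functions in $\DD(Y)$ that are constant on the blocks form a subalgebra isomorphic to $\AA^r$, with one coordinate for each block without a marked point. By Lemma~\ref{la:alg}\eqref{it:nonab}, on this subalgebra $\chi$ has the form $f\mapsto\tau(f(y))$ with $\tau\in\Aut\AA$ and $y\in Y$. So $(\phi\ff)(y')=\tau(\ff(y))$.
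\end{proof}

For a graph $\Delta$ with vertex set $Q$, let
\[ X_\Delta:=\{\xi\colon F\to Q\st(\xi(w),\xi(ws))\in\Delta_s\text{ for all }w\in F,\ s\in S\}. \]
Since the Cayley graph of $F$ is a tree, every $s$-edge of $\Delta$ equals $(\xi(1),\xi(s))$ for some $\xi\in X_\Delta$: define $\xi$ outwards, one vertex at a time. Hence $X_\Delta$ is an $F$-space under $(\xi v)(w):=\xi(vw)$, and $\xi\mapsto\xi(1)$ is a labelling by $\Delta$ that uses every edge.

If $\lambda$ is any labelling of an $F$-space $Z$ by $\Delta$, then the \emph{itinerary} $(\lambda(zw))_{w\in F}$ of each $z\in Z$ lies in $X_\Delta$. Call $\Delta$ \emph{rigid} if, for every such labelling, every element of $X_\Delta$ is an itinerary. One-vertex graphs are rigid. So are finite disjoint unions of rigid graphs, because $Z$ and $X_\Delta$ split into invariant clopen pieces, one for each part.

\begin{lemma}\label{la:rigid}
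For every graph $\Gamma$ on $P$ there exist a rigid graph $\Delta$ on a set $Q$ and a surjection $\pi\colon Q\to P$ that maps $s$-edges to $s$-edges for all $s\in S$.
\end{lemma}

\begin{proof}
For $p\in P$ and $s\in S$ choose an edge $(p,\delta_s(p))\in\Gamma_s$. On $P\times(S\cup\{1\})$ draw the \emph{forward} $s$-edges
\[ (p,t)\longrightarrow(\delta_s(p),s)\qquad\text{for all }s\in S\text{ with }s\neq t^{-1}. \]
Let $Q$ consist of the pairs $(p,1)$ and all pairs reachable from them along forward edges. Let $\Delta_s$ consist of the forward $s$-edges and the reversed forward $s^{-1}$-edges within $Q$.

Every forward edge entering $(p,t)\in Q$ is a $t$-edge, and if $t\neq1$ there is at least one within $Q$. So $\Delta$ is a graph, and
\begin{equation}\label{eq:det}
\text{a forward $s$-edge is the only $s$-edge leaving its initial vertex.}
\end{equation}
The map $\pi(p,t):=p$ is surjective and preserves $s$-edges.

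To prove rigidity, let $\lambda$ be a labelling of an $F$-space $Z$ by $\Delta$, and let $\xi\in X_\Delta$. By compactness it is enough to find, for each ball $K$ in the Cayley graph of $F$, a point whose itinerary agrees with $\xi$ on $K$. Orient each edge of the finite tree $K$ as $w\to ws$ in such a way that $(\xi(w),\xi(ws))$ is a forward $s$-edge. If $\xi(w)=(p,t)$, then an arrow into $w$ can only come from $wt^{-1}$. So each vertex receives at most one arrow. As $K$ has fewer edges than vertices, some $v\in K$ receives none. By induction on the distance from $v$, all arrows point away from $v$.

Since $\lambda$ is surjective, there is $z\in Z$ with $\lambda(zv)=\xi(v)$. Following the arrows from $v$ and using \eqref{eq:det}, we get $\lambda(zw)=\xi(w)$ for all $w\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in the non-abelian case]
Let $U$ and $\bb$ be as in Proposition~\ref{pr:red}. Pick $\alpha\in U$, take $\ff$ from Lemma~\ref{la:real}, and apply Lemma~\ref{la:rigid} to $\Gamma(\alpha,\ff)$ to obtain $\Delta$, $Q$ and $\pi$. Let $Z:=X_\Delta$ and $\lambda(\xi):=\xi(1)$. Then $\pi\lambda$ is a labelling of $Z$ by $\Gamma(\alpha,\ff)$. Let $\phi\colon\DD(Z^+)\to\DD$ be the isomorphism from Lemma~\ref{la:real}, and let $\beta:=\phi_*\in U$.

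Let $\rho=(\rho_1,\dots,\rho_\ell)$ list all maps $Q\to A$, and put $\uu:=\phi((\rho\lambda)^+)$. The entries of $\ff=\phi((\pi\lambda)^+)$, and so those of $\bb$, occur in $\uu$. Apply Lemma~\ref{la:orbit} to $(\rho\lambda)^+\sim\uu$ and to $(\rho\lambda,s(\rho\lambda))^+\sim(\uu,\beta_s\uu)$. Since $\lambda$ uses every edge of $\Delta$, we find that $\Gamma(\beta,\uu)$ consists of the following, with $\tau$ ranging over $\Aut\AA$:
\begin{itemize}
\item the vertices $\tau\rho(q)$ for $q\in Q$, with the $s$-edges $(\tau\rho(q),\tau\rho(q'))$ for $(q,q')\in\Delta_s$;
\item the constant tuples $(\tau(e_i),\dots,\tau(e_i))$ for $i\in[n]$, with a loop for each $s\in S$.
\end{itemize}
The coordinates of $\tau\rho(q)$ that belong to constant maps $\rho_j$ determine $\tau$, and show that $\tau\rho(q)$ is not a constant tuple. Moreover $\rho$ is injective because $|A|\geq2$. Hence $\Gamma(\beta,\uu)$ is a disjoint union of copies of $\Delta$ and one-vertex graphs, and is therefore rigid.

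Every $\gamma\in N(\beta,\uu)$ has $\Gamma(\gamma,\uu)=\Gamma(\beta,\uu)$. By \eqref{eq:lab} and rigidity, $\Sigma(\gamma,\uu)=X_{\Gamma(\beta,\uu)}$. Projecting to the coordinates of $\bb$, we conclude that $\Sigma(\,\cdot\,,\bb)$ is constant on $N(\beta,\uu)$. Proposition~\ref{pr:red} completes the proof.
\end{proof}

\section{Open questions}

Proposition~\ref{pr:red} holds for every finite algebra $\AA$, and we have verified its hypothesis in two situations where types are easy to compute. Does the hypothesis hold for every finite Mal'cev algebra, or even for every finite algebra? A positive answer would remove simplicity from Theorem~\ref{thm:main}.

\end{document}
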